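\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}

\title[Limit shapes for near-critical FPP: a short proof]{A short proof of the convergence of limit shapes for 2D near-critical first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give each site of the triangular lattice passage time $0$ with probability $p<p_c$, and passage time $1$ otherwise. Yao proved that the limit shape of this model, divided by the correlation length, tends to a Euclidean disk as $p\uparrow p_c$. We give a short proof that uses neither continuum clusters nor block renormalization. It rests on an elementary inequality, valid on every graph: the generating function of a Bernoulli passage time is at most that of a Poisson variable with the same mean. From the near-critical scaling limit of Garban, Pete and Schramm we need only the joint law of finitely many polygon crossings.
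\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and main result}
First-passage percolation (FPP) studies the random metric obtained by putting independent weights on a graph; see \cite{ADH17} for background. This paper concerns \textbf{Bernoulli FPP} on the triangular lattice $\T$, whose sites are the points of $\mathbb{Z}+e^{i\pi/3}\mathbb{Z}\subset\C$. We identify each site with the closed hexagon of the dual lattice centered at it. Under $\P_p$, the hexagons are independently \textbf{blue} (weight $0$) with probability $p$ and \textbf{yellow} (weight $1$) with probability $1-p$. The passage time of a path is the number of its yellow hexagons. For nonempty compact sets $A,B\subset\C$, the \textbf{first-passage time} $T(A,B)$ is the least passage time of a path whose first hexagon meets $A$ and whose last hexagon meets $B$. A path attaining the minimum is a \textbf{geodesic}.

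For $z\in\C$, the ratio $T(0,nz)/n$ converges almost surely and in $L^1$ to the \textbf{time constant} $\mu(p,z)$. If $p<p_c=1/2$, then $\mu(p,\cdot)$ is a norm, and its unit ball $\mathcal{B}(p)$ is the \textbf{limit shape} \cite{ADH17}. The natural unit of length near $p_c$ is the \textbf{correlation length}
\[
L(p):=\inf\Big\{r\geq 1:\ r^2\,\P_{p_c}[\mathcal{A}_4(1,r)]\geq \frac{1}{p_c-p}\Big\},
\]
where $\mathcal{A}_4(1,r)$ is the event that four arms of alternating colors cross $[-r,r]^2\setminus[-1,1]^2$. Write $\U$ for the unit circle. Our purpose is to give a simple proof of the main theorem of \cite{Yao24}.

\begin{theorem}[Yao]\label{main}
There is a constant $\nu\in(0,\infty)$ such that
\[
\sup_{u\in\U}\,|L(p)\mu(p,u)-\nu|\longrightarrow 0\qquad\text{as }p\uparrow p_c.
\]
Consequently, $L(p)^{-1}\mathcal{B}(p)$ converges in the Hausdorff metric to the closed disk of radius $1/\nu$ centered at $0$.
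\end{theorem}

The main new tool is the following bound. It contains no constant depending on the graph or on $p$, so it does not deteriorate at the critical point.

\begin{theorem}\label{poisson}
Let the vertices of a finite connected graph carry independent $\{0,1\}$-valued weights. Let $T$ be the least total weight of a path between two given nonempty sets of vertices. Then
\[
\E[\theta^{T}]\leq e^{(\theta-1)\E T}\qquad\text{for all }\theta>0.
\]
\end{theorem}

\subsection{Strategy of proof}
Take $L(p)$ as the unit of length. There are three steps.

\textbf{Step 1.} \emph{The Poisson bound.} We reveal the weights one at a time, in the order in which the vertices are reached, and exhibit a supermartingale. This proves Theorem \ref{poisson}, and hence concentration of passage times uniformly in $p$.

\textbf{Step 2.} \emph{Change of direction at a fixed scale.} Suppose that a rectangle of a fixed size takes time at least $k$ to cross. The six-arm estimate shows that it then very likely contains $k$ disjoint polygons, chosen from a finite list, that have no blue crossing. As $p\uparrow p_c$, the probability of containing such polygons has a limit that does not depend on the orientation of the rectangle. So if crossing is slow in one direction, then leaving a disk is slow.

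\textbf{Step 3.} \emph{From a fixed scale to the time constant.} By Step 1, the mean time to leave a disk essentially at least doubles when the radius is doubled. It therefore bounds the time constant from below in all directions. Again by Step 1, a large point-to-line time constant in one direction makes the rectangle in that direction slow. With Step 2, this shows that the inradius and the circumradius of the limit shape have the same limit.

\subsection{Relations to previous works}
Chayes, Chayes and Durrett \cite{CCD86} showed, for bond percolation on $\mathbb{Z}^2$, that the time constant is of order $L(p)^{-1}$. To obtain Theorem \ref{main}, Yao \cite{Yao24} constructs the near-critical continuum clusters by the method of \cite{CCK19}, defines FPP on them, and applies the subadditive ergodic theorem to that model. He then returns to the lattice by two renormalization arguments, one of them adapted from \cite{GK84}. His recent work \cite{Yao26} gives a description of the continuum model in terms of loops. None of these constructions is used here, and no result of \cite{Yao24} is assumed. Like that paper, we rely on the rotation-invariant scaling limit of Garban, Pete and Schramm \cite{GPS18}.

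Several of our ideas come from earlier work.
\begin{itemize}
\item Duminil-Copin \cite{DC13} proved that the Wulff crystal becomes round as $p\uparrow p_c$ by combining \cite{GPS18} with finite-size estimates that are uniform in $p$. We follow the same general plan, and we glue paths along circuits as he does.
\item The use of six arms to show that two large nearby clusters are joined through a single yellow site is taken from \cite[Section 4.3]{Yao24}. A pigeonhole argument over scales lets us avoid the monochromatic arm estimate \cite{BN11} needed there.
\item Deducing approximate superadditivity from concentration is a classical device; see Kesten \cite{Kes93} and Alexander \cite{Ale93}.
\item Martingales that follow the growth of the wet region appear in \cite{KZ97,Zha10}. The closest precedent we know for Theorem \ref{poisson} is due to Aldous \cite{Ald16}, who uses the monotonicity of the expected remaining time to bound the variance for exponential weights. We have not seen Theorem \ref{poisson} itself in the literature.
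\end{itemize}

\subsection{Organization of the paper}
Section \ref{pre} lists the percolation results that we quote. Sections \ref{spoisson}, \ref{srotate} and \ref{sglobal} carry out Steps 1, 2 and 3, respectively.

\section{Notation and preliminaries}\label{pre}
From now on the model lives on $\eta\T$, where $\eta:=1/L(p)$. Sites, hexagons, $T$, $\P_p$ and $\E_p$ all refer to this lattice, on which the time constant is the norm
\[
\mu_p(z):=L(p)\mu(p,z)=\lim_{n\to\infty}\frac{\E_pT(0,nz)}{n}.
\]
We have $\eta\to0$ as $p\uparrow p_c$. Throughout, $p\in(p_0,p_c)$, where $p_0$ is fixed so that $\eta\leq1/100$ and the estimates below hold. Limits in $p$ are taken as $p\uparrow p_c$. The letters $c,C$ denote positive absolute constants whose values may vary.

Let $D_r(x)$ be the closed disk with center $x$ and radius $r$, and put $D_r:=D_r(0)$. The scalar product on $\C=\mathbb{R}^2$ is $\langle\cdot,\cdot\rangle$. Let $\omega$ be the union of the blue hexagons; its components are the \textbf{clusters}. Two hexagons intersect only if they are equal or adjacent, so a finite union of hexagons is connected in the plane exactly when it is connected in the lattice.

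A \textbf{quad} is a closed Jordan region with two distinguished disjoint boundary arcs. It is \textbf{crossed} if a connected subset of $\omega$ inside it meets both arcs.

\subsection{Classical results for planar percolation}
By Kesten's scaling relation \cite{Kes87} (see \cite[Proposition 34]{Nol08}), $L(p)$ is comparable to the characteristic length defined through crossing probabilities. The standard near-critical estimates thus take the following form.
\begin{enumerate}[(i)]
\item \emph{RSW bound} \cite[Section 3]{Nol08}. A rectangle with side lengths in $[1,20]$ is crossed between a given pair of opposite sides with probability at least $c$.
\item \emph{Exponential decay} \cite[Lemma 39 and (7.23)]{Nol08}. For $x\in\C$ and $r\geq2$,
\begin{equation}\label{decay}
\P_p[\text{a cluster meets both }D_1(x)\text{ and }\partial D_r(x)]\leq Ce^{-cr}.
\end{equation}
\item \emph{Six-arm bound.} Let $\mathcal{A}_6(x;s,r)$ be the event that $D_r(x)\setminus D_s(x)$ is crossed by six disjoint monochromatic paths, with colors blue, yellow, yellow, blue, yellow, yellow in cyclic order. For $x\in\C$ and $\eta\leq s<r\leq1$,
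\begin{equation}\label{six}
\P_p[\mathcal{A}_6(x;s,r)]\leq C(s/r)^{2+c}.
\end{equation}
This is the usual consequence of the five-arm exponent $2$, Reimer's inequality, and the stability of arm probabilities below $L(p)$; see \cite[Theorems 24 and 27]{Nol08}.
\end{enumerate}

\subsection{Near-critical scaling limit}
We use the scaling limit only in the following form.

\begin{theorem}[\cite{GPS18,SS11}]\label{gps}
Let $Q_1,\dots,Q_m$ be polygonal quads and let $u\in\U$. As $p\uparrow p_c$, the law of the vector $(\mathbf{1}\{uQ_j\text{ is crossed}\})_{j\leq m}$ under $\P_p$ converges, and the limit does not depend on $u$.
\end{theorem}

Indeed, $\omega$ converges in law in the quad-crossing space \cite[Corollary 1.7]{GPS18}, and the limit is rotation invariant \cite[Theorem 1.4 and Corollary 10.5]{GPS18}. Each crossing event is a continuity set for the limit by \cite[Corollary 5.2]{SS11}, whose setting includes near-critical percolation; compare \cite[(9.2)]{GPS18}.

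\section{A Poisson bound for passage times}\label{spoisson}

\begin{proof}[Proof of Theorem \ref{poisson}]
Call the two vertex sets $A$ and $B$. After adding a new vertex adjacent to all of $B$, we may assume that $B=\{b\}$ and that $b$ has weight $0$. For a vertex set $W$, let $T_W$ be the passage time from $A$ to $b$ when all weights in $W$ are reset to $0$. Put $m(W):=\E T_W$. Both quantities are nonincreasing in $W$.

\emph{The exploration.} We run Dijkstra's algorithm, starting from $W_0=\emptyset$. At step $i$, consider the paths from $A$ whose last vertex is outside $W_{i-1}$ and whose other vertices are in $W_{i-1}$. By a fixed rule, choose one that minimizes the total weight of those other vertices. Call this weight $k_i$, and call the last vertex $v_i$. Reveal the weight of $v_i$ and set $W_i:=W_{i-1}\cup\{v_i\}$. Stop at the step $N$ for which $v_N=b$.

Every path from $A$ to the complement of $W_{i-1}$ begins with one of the paths considered at step $i$. Hence $k_1\leq k_2\leq\cdots$. We claim that
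\begin{equation}\label{sandwich}
k_i\leq T-T_{W_{i-1}}\leq T-T_{W_i}\leq k_i+1\qquad(1\leq i\leq N).
\end{equation}
The first inequality holds because a geodesic ends outside $W_{i-1}$, and so carries weight at least $k_i$ inside $W_{i-1}$. For the last one, take a path attaining $T_{W_i}$. If it avoids $W_i$, then $T=T_{W_i}$. Otherwise, let $v_j$ be its last vertex in $W_i$. Replace the part up to $v_j$ by the path chosen at step $j$, whose full weight is at most $k_j+1\leq k_i+1$. This gives $T\leq k_i+1+T_{W_i}$ and proves the claim. Since $b$ has weight $0$, we also have $T\leq k_N$. So \eqref{sandwich} forces $T=k_N$ and $T_{W_N}=0$.

\emph{The supermartingale.} Let $\mathcal{F}_i$ be generated by the first $i$ steps. Then $W_i$ and $k_i$ are $\mathcal{F}_{i-1}$-measurable. The unrevealed weights keep their original law, and $T_{W_i}$ ignores the weights in $W_i$. Therefore
\[
m_i:=m(W_i)=\E[T_{W_i}\mid\mathcal{F}_i]
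\]
is $\mathcal{F}_{i-1}$-measurable. Put $X_i:=\E[T\mid\mathcal{F}_i]-m_i$ and $d_i:=m_{i-1}-m_i\geq0$. On $\{i\leq N\}$ we have
\[
\E[X_i\mid\mathcal{F}_{i-1}]=X_{i-1}+d_i,
\]
and \eqref{sandwich} shows that $X_{i-1}$ and $X_i$ both lie in $[k_i,k_i+1]$.

Let $\phi:[0,\infty)\to(0,\infty)$ be the piecewise linear interpolation of $k\mapsto\theta^k$ between the integers. Its slope on $[k,k+1]$ is $(\theta-1)\theta^k$. Whatever the sign of $\theta-1$, this is at most $(\theta-1)\phi(x)$ for every $x\in[k,k+1]$. Thus, on $\{i\leq N\}$,
\begin{align*}
\E[\phi(X_i)\mid\mathcal{F}_{i-1}]&=\phi(X_{i-1})+(\theta-1)\theta^{k_i}d_i\\
&\leq\phi(X_{i-1})\big(1+(\theta-1)d_i\big)\leq\phi(X_{i-1})e^{(\theta-1)d_i}.
\end{align*}
So $\phi(X_i)e^{(\theta-1)m_i}$, stopped at the bounded time $N$, is a supermartingale. It starts at $e^{(\theta-1)\E T}$ and ends at $\theta^T$.
\end{proof}

The theorem also applies to $T(A,B)$ on $\eta\T$. Indeed, this is the decreasing limit of the passage times within large boxes, and it is bounded by the length of any fixed path from $A$ to $B$. We need three consequences.

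\begin{corollary}\label{cor}
Let $T,T_1,\dots,T_M$ be passage times of either kind, with means at least $m>0$ and arbitrary dependence. Then
\begin{align}
\E T&\leq-\log\P[T=0],\label{mean}\\
\P[T\leq m-x]&\leq e^{-x^2/(2m)}\qquad(x\geq0),\label{tail}\\
\E\min_{j\leq M}T_j&\geq m-\sqrt{2m\log M}.\label{min}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{mean}, let $\theta\downarrow0$. Taking $\theta=e^{-s}$ with $s\geq0$ gives $\E e^{-sT}\leq e^{-sm+s^2m/2}$. Markov's inequality with $s=x/m$ yields \eqref{tail}. By Jensen's inequality,
\[
e^{-s\E\min_jT_j}\leq\sum_{j\leq M}\E e^{-sT_j}\leq Me^{-sm+s^2m/2},
\]
and optimizing over $s$ gives \eqref{min}.
\end{proof}

\section{Comparison of passage times in different directions}\label{srotate}
For an integer $n\geq5$, let $R:=[1,n-1]\times[-n,n]$, with left side $I$ and right side $J$. For $u\in\U$, let $\tau_n(u)$ be the first-passage time between the closed $1$-neighborhoods of $uI$ and $uJ$. Paths are not required to stay in $uR$. This section proves the following comparison.

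\begin{proposition}\label{rotate}
For all integers $n\geq5$ and $k\geq1$, and all $u\in\U$,
\[
\limsup_{p\uparrow p_c}\P_p[T(D_1,\partial D_n)<k]\leq n\,\liminf_{p\uparrow p_c}\P_p[\tau_n(u)<k].
\]
\end{proposition}

We keep $n$, $k$ and $u$ fixed until the end of the section.

\subsection{Barriers and chains}
Let $1/\delta$ be a positive integer, and tile $R$ by the squares of the grid $\delta\mathbb{Z}^2$. A \textbf{cut} is a self-avoiding grid path from the bottom of $R$ to its top that lies, apart from its endpoints, in the interior of $R$. The closed region between two disjoint cuts is a quad, with the cuts as its distinguished arcs. We call it a \textbf{$\delta$-quad}. There are finitely many $\delta$-quads. For $v\in\U$, define the barrier event
\[
\mathcal{E}_\delta(v):=\{\text{there are disjoint $\delta$-quads $Q_1,\dots,Q_k$ such that no $vQ_j$ is crossed}\}.
\]

\begin{lemma}\label{barrier}
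If $2\eta<\delta$ and $\mathcal{E}_\delta(v)$ occurs for every $n$-th root of unity $v$, then $T(D_1,\partial D_n)\geq k$.
\end{lemma}

\begin{proof}
The hexagons of a geodesic cover a curve in $D_n$ from $D_1$ to some $y\in\partial D_n$. Choose an $n$-th root of unity $v$ with $\langle y,v\rangle\geq n\cos(\pi/n)\geq n-1$. A piece of the curve joins $vI$ to $vJ$ inside $vR$, and so it traverses each $vQ_j$ from one cut to the other. As $vQ_j$ is not crossed, it meets a yellow hexagon of the geodesic. These $k$ hexagons are distinct, because disjoint $\delta$-quads are at distance at least $\delta$ and a hexagon has diameter less than $2\eta$.
\end{proof}

A \textbf{$\rho$-chain} is a sequence $P_1,\dots,P_k$ of compact subsets of $uR$, each a single point or a connected subset of $\omega$, such that consecutive terms of
\[
uI,\ P_1,\ \dots,\ P_k,\ uJ
\]
are at distance at most $\rho$.

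\begin{lemma}\label{chain}
If $\mathcal{E}_\delta(u)$ fails, then there is a $4\delta$-chain.
\end{lemma}

\begin{proof}
The orientation of the lattice plays no role in this proof, so we take $u=1$. For $K\subset R$, let $K^r$ be the closed $r$-neighborhood of $K$ in $R$.

We first note a fact about the grid. \emph{If $K\subset R$ is compact, contains $I$, and is at distance more than $2\delta$ from $J$, then some cut $\Gamma(K)$ lies in $K^{2\delta}\setminus K$.} To see this, mark the closed grid squares of $R$ that meet $K$. The left column is marked and the right column is not. The edges that separate a marked square from an unmarked one lie in $K^{2\delta}\setminus K$. They form a graph in which every vertex has even degree, except for some vertices of degree one on the top and bottom sides. The number of these on the bottom side is odd. Each component has an even number of vertices of odd degree, so some component joins the bottom to the top, and it contains a cut. If $K$ is connected, then it lies to the left of $\Gamma(K)$.

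Set $K_0:=I$. Let $K_j$ be the union of $K_{j-1}^{4\delta}$ and the components of $\omega\cap R$ that meet it. These sets are compact and connected. Suppose that $K_k$ is at distance more than $2\delta$ from $J$. In the list
\[
K_0^{2\delta},\ K_1,\ K_1^{2\delta},\ K_2,\ \dots,\ K_{k-1}^{2\delta},\ K_k,
\]
each set contains the $2\delta$-neighborhood of the previous one. The corresponding cuts are therefore disjoint and ordered from left to right. Let $Q_j$ be the $\delta$-quad between $\Gamma(K_{j-1}^{2\delta})$ and $\Gamma(K_j)$. A blue crossing of $Q_j$ would meet $K_{j-1}^{4\delta}$, and hence be contained in $K_j$. This is impossible, since $K_j$ misses $\Gamma(K_j)$. Thus $\mathcal{E}_\delta(1)$ occurs, contrary to our assumption.

So some $x_k\in K_k$ is within $2\delta$ of $J$. Any point $x_j\in K_j$ with $j\geq1$ lies in a set $P_j$, either $\{x_j\}$ or a component of $\omega\cap R$, that comes within $4\delta$ of some point $x_{j-1}\in K_{j-1}$. Going down from $j=k$ to $j=1$ produces the chain.
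\end{proof}

\subsection{Closing the gaps}
The next lemma turns a chain with small gaps into a lattice path, at a cost of one yellow hexagon per gap.

\begin{lemma}\label{gaps}
For every $\epsilon>0$ there is $\rho>0$ such that
\[
\limsup_{p\uparrow p_c}\P_p[\text{there is a $\rho$-chain, and }\tau_n(u)\geq k]\leq\epsilon.
\]
\end{lemma}

\begin{proof}
Call two clusters \textbf{linked} if they coincide or if some yellow hexagon touches both. Let $\mathcal{H}(s,r)$ be the event that two unlinked clusters, each of diameter greater than $r$, meet the same disk $D_s(x)$ for some $x\in uR$. We first show that, for fixed $r\in(0,1]$,
\begin{equation}\label{unlinked}
\lim_{s\downarrow0}\ \limsup_{p\uparrow p_c}\P_p[\mathcal{H}(s,r)]=0.
\end{equation}
Let $\eta\ll s\ll r$, and cover $uR$ by at most $C(n/s)^2$ disks of radius $s$. On $\mathcal{H}(s,r)$, for the center $x$ of one of these disks, the annulus $D_{r/3}(x)\setminus D_{3s}(x)$ is crossed by blue paths $\gamma$ and $\gamma'$ belonging to unlinked clusters $\mathcal{C}$ and $\mathcal{C}'$. These paths cut the annulus into two sectors. In either sector, every path from $\gamma$ to $\gamma'$ uses a yellow hexagon touching $\mathcal{C}$. By planar duality, such hexagons contain a path in that sector from the inner to the outer boundary. The same holds for $\mathcal{C}'$, and no yellow hexagon touches both clusters. Each sector therefore contains two disjoint yellow arms, and $\mathcal{A}_6(x;3s,r/3)$ occurs. By \eqref{six}, we get $\P_p[\mathcal{H}(s,r)]\leq C(n/s)^2(s/r)^{2+c}$, which proves \eqref{unlinked}.

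Put $r_0:=1/(2k+1)$. Using \eqref{unlinked}, choose successively $r_0>r_1>\dots>r_{k+1}=:\rho$ so that
\[
\limsup_{p\uparrow p_c}\P_p\big[\mathcal{H}((2k+1)r_{i+1},r_i)\big]\leq\frac{\epsilon}{k+1}\qquad(0\leq i\leq k).
\]
Suppose that none of these $k+1$ events occurs, and that $P_1,\dots,P_k$ is a $\rho$-chain. It suffices to show that $\tau_n(u)<k$.

One of the $k+1$ intervals $(r_{i+1},r_i]$ contains none of the $k$ diameters of the $P_j$. Fix such an $i$, and delete from $uI,P_1,\dots,P_k,uJ$ every $P_j$ of diameter at most $r_{i+1}$. Consecutive remaining terms are at distance at most
\[
(k+1)\rho+kr_{i+1}\leq(2k+1)r_{i+1}\leq1.
\]
In particular, at least one $P_j$ remains. Each remaining $P_j$ lies in a cluster of diameter greater than $r_i$, and consecutive ones among these clusters are linked. The first cluster comes within distance $1$ of $uI$, and the last comes within distance $1$ of $uJ$. At most $k-1$ yellow hexagons join them all up, so $\tau_n(u)\leq k-1$.
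\end{proof}

\begin{proof}[Proof of Proposition \ref{rotate}]
Given $\epsilon>0$, take $\rho$ from Lemma \ref{gaps} and fix $\delta\leq\rho/4$ with $1/\delta$ an integer. The event $\mathcal{E}_\delta(v)$ is determined by finitely many quad crossings. By Theorem \ref{gps}, the limit
\[
q:=\lim_{p\uparrow p_c}\P_p[\mathcal{E}_\delta(v)\text{ fails}]
\]
exists and does not depend on $v$. Lemma \ref{barrier} gives $\limsup_p\P_p[T(D_1,\partial D_n)<k]\leq nq$. Lemmas \ref{chain} and \ref{gaps} give $q\leq\liminf_p\P_p[\tau_n(u)<k]+\epsilon$. Now let $\epsilon\downarrow0$.
\end{proof}

\section{Convergence of normalized time constants}\label{sglobal}
Define the least time constant, and the point-to-line time constant in direction $u\in\U$, by
\[
\alpha_p:=\min_{v\in\U}\mu_p(v),\qquad \beta_p(u):=\min\{\mu_p(z):\langle z,u\rangle=1\}.
\]
Clearly $\alpha_p\leq\beta_p(u)$. In Section \ref{upper} we show that $\tau_n(u)$ is unlikely to fall much below $n\beta_p(u)$. In Section \ref{lower} we bound $\alpha_p$ from below by the mean time to leave a disk. Proposition \ref{rotate} then connects the two.

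\subsection{Upper bound}\label{upper}

\begin{lemma}\label{glue}
For any sites $x,y$ with $|x-y|\geq10$,
\begin{equation}\label{subadd}
\mu_p(y-x)\leq\E_pT(D_1(x),D_1(y))+C.
\end{equation}
Moreover, $\mu_p(z)\leq C|z|$ for all $z\in\C$.
\end{lemma}

\begin{proof}
Given a $6\times1$ rectangle, consider the graph of hexagons meeting it, two being adjacent if they share a point of the rectangle. By \eqref{mean} and the RSW bound, the passage time in this graph between the two short sides has mean at most $C$.

Let $z=y-x$. The frame $jz+([-3,3]^2\setminus(-2,2)^2)$ is a union of four such rectangles. Let $\Sigma_j$ be the union of four optimal crossings, one for each. It is connected, it separates $D_1(jz)$ from $D_1((j\pm1)z)$, and its expected number of yellow hexagons is at most $C$. A geodesic from $D_1(jz)$ to $D_1((j+1)z)$ meets both $\Sigma_j$ and $\Sigma_{j+1}$. Joining these sets for $0\leq j<N$ and using translation invariance, we obtain
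\[
\E_pT(0,Nz)\leq N\big(\E_pT(D_1(x),D_1(y))+C\big)+C/\eta,
\]
where the last term pays for the two end disks. Dividing by $N$ and letting $N\to\infty$ gives \eqref{subadd}.

Now take $x=0$ and a site $y\in[10,11]$. By \eqref{mean} and the RSW bound for $[0,y]\times[0,1]$, the right side of \eqref{subadd} is at most $C$. Hence $\mu_p(e^{i\pi/3})=\mu_p(1)\leq C$, and the triangle inequality gives the second assertion.
\end{proof}

\begin{lemma}\label{slow}
Let $0<a<b$. There is $n_0=n_0(a,b)$ such that, for all $n\geq n_0$ and all $p$ and $u$ with $\beta_p(u)\geq b$,
\[
\P_p[\tau_n(u)<an]\leq n^{-2}.
\]
\end{lemma}

\begin{proof}
Cover the $1$-neighborhood of $uI$ by at most $Cn$ unit disks, centered at sites $x$ within distance $2$ of $uI$. Do the same for $uJ$, with centers $y$. Then $\tau_n(u)\geq\min_{x,y}T(D_1(x),D_1(y))$. Each pair satisfies $\langle y-x,u\rangle\geq n-6$. So for large $n$, \eqref{subadd} gives
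\[
\E_pT(D_1(x),D_1(y))\geq(n-6)b-C\geq\frac{(a+b)n}{2}.
\]
By \eqref{tail} and a union bound,
\[
\P_p[\tau_n(u)<an]\leq Cn^2\exp\Big(-\frac{(b-a)^2n}{4(a+b)}\Big),
\]
which is at most $n^{-2}$ for large $n$.
\end{proof}

\subsection{Lower bound}\label{lower}
Write $f_p(r):=\E_pT(D_1,\partial D_r)$.

\begin{lemma}\label{double}
If $r\geq2$, $a>0$ and $f_p(r)\geq ar$, then
\[
\alpha_p\geq a-C\sqrt{\frac{a\log r}{r}}.
\]
\end{lemma}

\begin{proof}
Choose a set $X$ of at most $7r$ sites in $D_r$ such that the disks $D_1(x)$, $x\in X$, cover $\partial D_{r+1/4}$. For instance, take the sites nearest to $\lceil2\pi r\rceil$ equally spaced points of $\partial D_{r-1/10}$.

Consider a geodesic from $D_1$ to $\partial D_{2r}$. Its part up to the first hexagon meeting $\partial D_r$ is disjoint from its part starting at the last hexagon meeting $\partial D_{r+1/4}$. The second part starts at $D_1(x)$ for some $x\in X$, and it reaches distance $r$ from $x$. Hence
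\[
T(D_1,\partial D_{2r})\geq T(D_1,\partial D_r)+\min_{x\in X}T(D_1(x),\partial D_r(x)).
\]
Every passage time on the right has mean $f_p(r)$. By \eqref{min}, for every $r\geq2$ and $0\leq m\leq f_p(r)$,
\[
f_p(2r)\geq2m-\sqrt{2m\log(7r)}.
\]

Put $r_j:=2^jr$ and $a_j:=\min\{a,f_p(r_j)/r_j\}$, so that $a_0=a$. The last inequality, at radius $r_j$ and with $m=a_jr_j$, gives
\[
a_{j+1}\geq a_j-\sqrt{\frac{a\log(7r_j)}{2r_j}}.
\]
The sum of these errors over $j\geq0$ is at most $C\sqrt{a(\log r)/r}$. Finally, for every $v\in\U$ we have $\E_pT(0,r_jv)\geq f_p(r_j)\geq a_jr_j$, and so $\mu_p(v)\geq\liminf_ja_j$.
\end{proof}

\begin{lemma}\label{positive}
We have $\alpha_p\geq c$.
\end{lemma}

\begin{proof}
Let $r$ be a large absolute constant. By \eqref{decay} and a union bound over $Cr^2$ unit disks, with probability at least $1/2$ all clusters meeting $D_r$ have diameter at most $\sqrt r$. On this event, a path from $D_1$ to $\partial D_r$ with $k$ yellow hexagons satisfies $r-1\leq k+(k+1)\sqrt r$, so $k\geq\sqrt r/2$. Thus $f_p(r)\geq\sqrt r/4$. Lemma \ref{double} gives $\alpha_p\geq r^{-1/2}/4-Cr^{-3/4}\sqrt{\log r}$, which is positive when $r$ is large enough.
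\end{proof}

\subsection{Proof of Theorem \ref{main}}
Set $\nu:=\liminf_p\alpha_p$. By Lemmas \ref{glue} and \ref{positive}, $0<\nu<\infty$. Fix $u\in\U$, and let
\[
0<a<b<\limsup_{p\uparrow p_c}\beta_p(u).
\]
For every large $n$, Lemma \ref{slow} gives $\liminf_p\P_p[\tau_n(u)<an]\leq n^{-2}$. Proposition \ref{rotate}, with $k=\lceil an\rceil$, turns this into
\[
\limsup_{p\uparrow p_c}\P_p[T(D_1,\partial D_n)<an]\leq\frac1n.
\]
Hence $f_p(n)\geq(1-2/n)an$ for all $p$ close enough to $p_c$. By Lemma \ref{double},
\[
\nu\geq\Big(1-\frac2n\Big)a-C\sqrt{\frac{a\log n}{n}}.
\]
Letting $n\to\infty$ gives $\nu\geq a$, and therefore $\limsup_p\beta_p(u)\leq\nu$. Since $\alpha_p\leq\beta_p(u)$, it follows that
\[
\lim_{p\uparrow p_c}\alpha_p=\lim_{p\uparrow p_c}\beta_p(u)=\nu.
\]

Choose $z_p$ with $\langle z_p,u\rangle=1$ and $\mu_p(z_p)=\beta_p(u)$. Then $|z_p|\leq\beta_p(u)/\alpha_p\to1$, so $|z_p-u|^2=|z_p|^2-1\to0$. By the triangle inequality and Lemma \ref{glue},
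\[
\alpha_p\leq\mu_p(u)\leq\beta_p(u)+C|z_p-u|.
\]
Thus $\mu_p(u)\to\nu$ for each $u\in\U$. By Lemma \ref{glue} again, the norms $\mu_p$ have a common Lipschitz constant, so the convergence is uniform on $\U$. Finally, $L(p)^{-1}\mathcal{B}(p)$ is the unit ball of $\mu_p$. It lies between the disks of radii $1/\max_{\U}\mu_p$ and $1/\alpha_p$ centered at $0$, and both radii tend to $1/\nu$. \qed

\end{document}
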